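\documentclass[11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Diff}{\mathcal{D}}
\newcommand{\Col}{\mathcal{C}}
\newcommand{\Einf}{E_{\inf}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

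\title{Chaotic field lines and magnetic relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth divergence-free field in a ball whose flow is mixing on the set where the field is non-zero, and whose energy can be made arbitrarily small by volume-preserving diffeomorphisms. A second example, H\"older continuous with every exponent less than one, has in addition positive entropy. For these two kinds of chaos this answers a question of Arnold and Khesin in the negative.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Arnold \cite{Arnold} showed in 1974 that the topology of a magnetic field can keep its energy away from zero. Let $B$ be a divergence-free field with compact support in an open ball $\Omega\subset\R^3$, and let $\Diff$ be the group of smooth volume-preserving diffeomorphisms with compact support in $\Omega$. A motion $h\in\Diff$ of a perfectly conducting fluid takes $B$ to $h_*B$. Put
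\[E(B)=\int|B|^2,\qquad \Einf(B)=\inf_{h\in\Diff}E(h_*B).\]
Arnold's theorem says that $\Einf(B)>0$ if the helicity of $B$, the average linking number of its field lines, is non-zero. Freedman \cite{Freedman88} and Freedman and He \cite{FH} obtained the same conclusion from knotted or linked flux tubes, whatever the helicity. In the other direction, Freedman \cite{Freedman99} confirmed the prediction of Sakharov and Zeldovich that the rotation field of a ball, whose lines are unlinked circles, can be relaxed to arbitrarily small energy.

Arnold and Khesin \cite[Chapter III]{AK} asked whether a knotted closed trajectory, or chaotic behavior of the trajectories, is enough to force $\Einf(B)>0$; see also the problem list \cite{KMS}. The part about closed trajectories is discussed in \cite{Mohammadi}, and obstructions to relaxing a field to an equilibrium are studied in \cite{EP}. We are concerned with the part about chaos. On other manifolds there is a classical example: the horocycle flow of a closed hyperbolic surface is mixing, and the geodesic flow multiplies its generator by arbitrarily small constants. That flow has zero entropy. We know of no earlier mixing example in $\R^3$, and of no three-dimensional example with positive entropy.

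Our examples come from the following picture. Wind a flux tube twice around a loop and let the two turns merge into one thick tube. The turns can slide along each other at almost no cost in energy, because the surface between them is made of field lines. So the thick tube can be unwound into a tube with half the flux; this is the rope dynamo of Vainshtein and Zeldovich \cite{VZ} run backwards. We repeat the doubling infinitely many times. The field lines then never close up, but for every $j$ most of the field can be unwound into one unknotted tube of flux $2^{-j}$, and such a tube needs very little energy. Chaos is produced by stirring the tube between its two turns and undoing the stirring afterwards.

\begin{theorem}\label{thm:main}
There are non-zero continuous divergence-free fields $B_1$ and $B_2$, with compact support in $\Omega$, which have the following properties.
\begin{itemize}
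\item $\Einf(B_1)=\Einf(B_2)=0$.
\item The field $B_1$ is $C^\infty$. Its flow on the open set $\{B_1\neq0\}$ is mixing with respect to volume.
\item The field $B_2$ is $C^\infty$ away from a plane, on which it vanishes, and it is of class $C^\alpha$ on $\R^3$ for every $\alpha<1$. Its flow on $\{B_2\neq 0\}$ is mixing and has positive metric entropy.
\item Almost every line in $\{B_2\neq0\}$ meets a fixed transverse open square. In suitable smooth coordinates on the square the return map has differential $\diag(2,\frac12)$ almost everywhere. It is isomorphic to the product of a Bernoulli shift and the adding machine.
\end{itemize}
\end{theorem}

Thus the answer is negative for smooth fields if chaos means mixing. It is negative in every H\"older class below Lipschitz if chaos means positive entropy and exponential separation of field lines. We do not decide whether a \emph{smooth} field of positive entropy can have $\Einf=0$; see Remark~\ref{rem:lipschitz}.

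Several ingredients are classical. The doubling cascade is a version of the adding machine constructions on the disk, as in Bowen and Franks \cite{BF}. Stirring and unstirring is the conjugation method of Anosov and Katok \cite{AnosovKatok}, and the idea of hiding entropy at ever finer scales goes back to Rees \cite{Rees}. Mixing is obtained from random delays, following Ornstein \cite{Ornstein}. Thin layers of negligible energy already appear in \cite{Freedman99}.

In Section~\ref{sec:definition} we define the fields and check their regularity. Section~\ref{sec:lines} identifies the return map and proves that a random change of time makes the flow mixing. The next three sections deal with the energy. Section~\ref{sec:limits} shows that a field can be cut along a surface tangent to it. In Section~\ref{sec:cables} we use such cuts to unwind the cascade, and in Section~\ref{sec:energy} we estimate the energy of the resulting tube. The proof of Theorem~\ref{thm:main} is completed in Section~\ref{sec:proof}.

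\section{Definition of the field $B$}\label{sec:definition}

We describe a divergence-free field by its flux form $\iota_B\vol$. Any closed $2$-form is the flux form of such a field, and it can be transported by diffeomorphisms that do not preserve volume.

Let $Q=[0,1]^2$. A \emph{box} is an orientation-preserving smooth embedding of $Q\times I$ in $\R^3$, where $I$ is a compact interval. We write $(a,b,t)$ for the coordinates on it. The squares $t=\mathrm{const}$ are its \emph{slices}, the first and last slices are its \emph{ends}, and the other four faces are its \emph{sides}. Isotopies of a box, or of a family of disjoint boxes, are always fixed near the ends. By Smale's theorem \cite{Smale}, the group of diffeomorphisms of $Q$ preserving each edge is contractible. Hence two parametrizations of a box which have the same slices and sides, and agree near the ends, are isotopic. We use this without further comment.

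\subsection{Pipes, forks and chains}
Fix a smooth function $\sigma\colon\R\to[0,1]$ with $\sigma=0$ on $(-\infty,0]$, $\sigma'>0$ on $(0,1)$ and $\sigma(1-s)=1-\sigma(s)$. Put $\rho(a,b)=\sigma'(a)\sigma'(b)$.

A \emph{pipe} of flux $\phi$ is a box with the form $\phi\,d\sigma(a)\wedge d\sigma(b)$. Its field lines are the $t$-lines. We label them by the \emph{flux coordinates} $\xi=(\sigma(a),\sigma(b))\in(0,1)^2$.

Let $\chi\colon[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. A \emph{$b$-fork} of flux $\phi$ is a box with the form $\phi\,d\sigma(a)\wedge d\psi(b,t)$, where
\[\psi(b,t)=(1-\chi(t))\,\sigma(b)+\chi(t)\,\frac{\sigma(3b)+\sigma(3b-2)}{2}.\]
It begins as one pipe and ends as two pipes of flux $\phi/2$: branch $0$ in $\{b\le\frac13\}$ and branch $1$ in $\{b\ge\frac23\}$. A line which leaves through branch $e$ with flux coordinates $\xi$ has entered with flux coordinates
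\[\pi_e(\xi)=\Bigl(\xi_1,\frac{\xi_2+e}{2}\Bigr).\]
For $c\in(0,1)\setminus\{\frac12\}$ we have $\partial_b\psi>0$ on $\{\psi=c\}$, so this set is a smooth surface. The field is tangent to these surfaces, to the plane $b=\frac12$ and to the planes $a=\mathrm{const}$. Exchanging the roles of $a$ and $b$ gives an \emph{$a$-fork}. To \emph{reverse} a box means to replace $t$ by $1-t$ in the formula for its form. A reversed fork merges two pipes into one.

A \emph{baker block} is a box made of three consecutive parts. The first is an $a$-fork and the third is a reversed $b$-fork. In the second, two disjoint pipes join branch $e$ of the first to branch $e$ of the third, $e=0,1$; their slices are rectangles in $Q$ with edges parallel to the axes. A line entering at $\xi$ leaves at $\beta(\xi)$, where
\[\beta(\xi)=\Bigl(2\xi_1-e,\frac{\xi_2+e}{2}\Bigr),\qquad e=\lfloor2\xi_1\rfloor,\]
is the baker's map. An \emph{$m$-chain} is a box made of $|m|$ consecutive baker blocks, reversed if $m<0$, with a pipe at each end. It acts on flux coordinates by $\beta^m$. All these forms vanish to infinite order on the sides, so they extend smoothly by zero.

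\begin{lemma}[Folding Lemma]\label{lem:folding}
A fixed straight piece of pipe of flux $\phi$ can be replaced by an $m$-chain, $m\ne0$, which lies inside it, is isotopic to it as a box, and satisfies
\[|B|\le C\phi|m|^{2/3},\qquad|DB|\le C\phi|m|,\]
with $C$ independent of $m$ and $\phi$.
\end{lemma}
\begin{proof}
Put $\delta=c|m|^{-1/3}$, with $c$ small. Place the blocks in a row, each in a cube of edge $\delta$. Bend the row into a planar zigzag of amplitude $O(c)$ and period $O(\delta)$, to get a plate of thickness $\delta$ and length $O(|m|\delta^2/c)$. Bend the plate into a second zigzag, in the direction of its thickness. The result has length $O(|m|\delta^3/c^2)=O(c)$, so it fits into the given piece. Neither bending knots or twists the box. Join its ends to the ends of the piece by funnels of bounded slope.

Near a point where the box has width $w\ge\delta$, the flux form is $\phi$ times a form with bounded $C^1$ norm, shrunk by the factor $w$. Therefore $|B|\le C\phi\delta^{-2}$ and $|DB|\le C\phi\delta^{-3}$.
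\end{proof}

\subsection{The tower}
Let $(x,y,z)$ be the coordinates in $\R^3$ and put $D=(-\frac12,\frac{21}2)\times(-\frac12,\frac32)$. An \emph{entrance leg} is a vertical pipe with $(x,y)=(1-a,b)$, directed downwards. An \emph{exit leg} is a vertical pipe with $(x,y)=(9+a,b)$, directed upwards.

Fix a U-shaped pipe of flux $1$ in $[0,10]\times[0,1]\times[-3,0]$, called the \emph{hairpin}. On it $y=b$, its part above $z=-1$ consists of an entrance leg and an exit leg, and its part with $3\le x\le7$ is parametrized by $(x,b,-2-a)$.

Next we define a \emph{storey}, which lies in $D\times[0,1]$. For $z\le\frac14$ it consists of an entrance leg and an exit leg of flux $1$, and for $z\ge\frac34$ of two such legs of flux $\frac12$. In between, the lower entrance leg is fed by a reversed $b$-fork, the lower exit leg ends in a $b$-fork, and there are three disjoint pipes:
\begin{itemize}
\item $p_0$ runs from the upper entrance leg to branch $0$ of the reversed fork;
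\item $p_1$ runs from branch $0$ of the fork to branch $1$ of the reversed fork;
\item $p_2$ runs from branch $1$ of the fork to the upper exit leg.
\end{itemize}
We let $p_1$ and $p_2$ contain straight pieces, and we impose the following condition.
\begin{itemize}
\item[($*$)] Put the storey on top of the hairpin. Replace the box formed by the hairpin, the lower legs and the two forks by its sub-boxes $\{b\le\frac13\}$ and $\{b\ge\frac23\}$. Then the resulting single long box is isotopic, in $D\times(-\infty,1]$, to the hairpin raised by $1$.
\end{itemize}
To achieve this, let the long box run along a helix with one and a half turns whose axis is parallel to the $y$-axis. Its core is then unknotted, and its framing can be corrected by adding full twists to $p_2$.

Let $(m_j)_{j\ge0}$ be one of the two sequences
\[\text{Case 1: } m_j=-1,\qquad\qquad\text{Case 2: } m_j=2^j.\]
The $j$-th storey is obtained by raising the storey by $j$, multiplying its form by $2^{-j}$, and using Lemma~\ref{lem:folding} to insert an $m_j$-chain in $p_1$ and a $(-m_j)$-chain in $p_2$. The hairpin and all the storeys together carry a smooth closed $2$-form. Push it forward by
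\begin{equation}\label{eq:compress}
(x,y,z)\mapsto\Bigl(x,y,-\frac1{z+4}\Bigr)
\end{equation}
and extend it by zero. The field with this flux form is $B$. Its support lies in $D\times[-1,0]$.

From now on we work in the image of \eqref{eq:compress}. The $j$-th storey lies between the heights $z_j=-1/(j+4)$ and $z_{j+1}$. For a distance of at least $c(j+1)^{-2}$ above and below $z_j$, the field consists of two legs of flux $2^{-j}$.

\begin{proposition}\label{prop:regular}
In Case 1 the field $B$ is $C^\infty$. In Case 2 it is $C^\infty$ away from the plane $z=0$, vanishes on that plane, and is of class $C^\alpha$ for every $\alpha<1$.
\end{proposition}
\begin{proof}
Consider the slab $z_j\le z\le z_{j+1}$, $j\ge1$. In Case 1 each derivative of $B$ is bounded there by $2^{-j}$ times a polynomial in $j$. In Case 2, Lemma~\ref{lem:folding} gives $|B|\le Cj^22^{-j/3}$ and $|DB|\le Cj^4$. The $C^\alpha$ seminorm on the slab is then at most $Cj^42^{-(1-\alpha)j/3}$, and these numbers have a finite sum.
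\end{proof}

\begin{remark}\label{rem:lipschitz}
In Case 2 the chains of the $j$-th storey stretch by the factor $2^{2^j}$. The average time that a line spends in them is at most $2^{j+1}$ times the volume of the storey. These volumes tend to zero, so the rate of stretching is unbounded. This is why the construction stops short of Lipschitz regularity.
\end{remark}

\section{Field lines of $B$}\label{sec:lines}

\subsection{The return map}
Let $U=\{B\neq0\}$ and let $S_j$ be the open slice of the entrance leg at height $z_j$. We identify $S_j$ with $(0,1)^2$ by flux coordinates, and we ignore points with a dyadic rational coordinate. Put
\[\iota^j_0=\pi_0,\qquad\iota^j_1=\pi_1\circ\beta^{m_j}.\]

A line entering through $S_j$ comes back to the height $z_j$ in the exit leg, with the same flux coordinates. This is clear for $j=0$. If it holds for $j$, then a line entering $S_{j+1}$ at $\zeta$ crosses $S_j$ at $\iota^j_0\zeta$, follows $p_1$, crosses $S_j$ at $\iota_1^j\zeta$, and follows $p_2$, where $\beta^{m_j}$ is undone. So it holds for $j+1$.

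The images of $\iota_0^j$ and $\iota_1^j$ are the two halves of $S_j$. Hence a point $\xi\in S_0$ determines a sequence $e=(e_0,e_1,\ldots)$ of zeros and ones by the condition that $\xi\in\iota^0_{e_0}\cdots\iota^j_{e_j}(S_{j+1})$ for all $j$. The first return map $T$ of $S_0$ is given by
\begin{equation}\label{eq:return}
T\bigl(\iota^0_1\cdots\iota^{j-1}_1\iota^j_0\,\zeta\bigr)=\iota^0_0\cdots\iota^{j-1}_0\iota^j_1\,\zeta .
\end{equation}
So $T$ acts on $e$ as the adding machine, that is, by adding one with carry. It is defined and invertible almost everywhere and preserves area. Almost every point of $U$ lies on a line through $S_0$. Thus the flow on $U$ is the special flow over $T$ under the return time. The return time is bounded below by a positive constant, and its integral is $\vol U$.

\begin{proposition}\label{prop:return}
In Case 1 the map $T$ is isomorphic to the adding machine. In Case 2 it is isomorphic to the product of the adding machine and the $(\frac12,\frac12)$ Bernoulli shift, and $DT=\diag(2,\frac12)$ almost everywhere. In both cases the flow on $U$ is ergodic.
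\end{proposition}
\begin{proof}
Write $\xi$ as the string $\ldots v_2v_1\bullet u_1u_2\ldots$, where $u_i$ and $v_i$ are the binary digits of $\xi_1$ and $\xi_2$. The map $\beta$ moves the dot one step to the right, and $\pi_e$ inserts the digit $e$ just left of the dot. So $e$ is computed as follows: at step $j$, call the digit left of the dot $e_j$, delete it, and move the dot by $-e_jm_j$ steps. Each step reads a new digit, whose position depends only on the digits already read. Hence $e$ is uniformly distributed, and so are the unread digits given $e$.

In Case 1 the digit $e_{j+1}$ is the first unread $u_i$ if $e_j=1$, and the first unread $v_i$ if $e_j=0$. Almost surely every digit is read, so $\xi\mapsto e$ is an isomorphism.

In Case 2 the unread digits almost surely form a two-sided sequence $w$, with the dot in its original position, and $\xi\mapsto(e,w)$ is an isomorphism. Starting from $\zeta$, the dot has passed $1+2+\dots+2^{j-1}=2^j-1$ digits on the left side of \eqref{eq:return}, and $2^j$ digits on the right side. So $T$ shifts $w$ by one step. In particular $T$ doubles $\xi_1$ modulo $1$. As it is piecewise affine, diagonal and area-preserving, $DT=\diag(2,\frac12)$.

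The adding machine is ergodic, and so is its product with a mixing map.
\end{proof}

The same coding applies to $S_j$, and gives the following.

\begin{lemma}\label{lem:noreturn}
Divide $S_j$ into dyadic squares of edge $2^{-k}$, where $k\le2^j$, and let $n<2^k$. The proportion of points that come back to their own square within $n$ returns to $S_j$ is at most $n2^{-k}$.
\end{lemma}
\begin{proof}
In Case 1 the square determines $e_j,\ldots,e_{j+k-1}$, and these digits recur only after $2^k$ returns. In Case 2 each return shifts the digits of $\xi_1$ by $2^j$ places, so the first $k$ digits at different returns are independent.
\end{proof}

\subsection{Random delays}
Put $k_j=\lceil3\log_2j\rceil$ and divide $S_j$ into dyadic squares $R$ of edge $2^{-k_j}$. Let $\vartheta_R$ be the function of the flux coordinates obtained by rescaling $\rho$ from $Q$ to $R$. Let $\chi_j(z)\ge0$ be a bump function of integral $1$, supported just above $z_j$ where the field consists of two legs, with each derivative bounded by a polynomial in $j$. Fix a large $j_0$. For a family $d=(d_{j,R})$ of numbers in $[0,1]$, define on the entrance legs
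\[q_d=\sum_{j\ge j_0}2^{-j/2}\chi_j(z)\,\rho(a,b)\sum_Rd_{j,R}\,\vartheta_R,\]
and extend it by zero. This function is smooth on $\R^3$, and it is small because $j_0$ is large. Let $\kappa(y)$ be a cut-off function equal to $1$ on $[0,1]$ and supported in $(-\frac12,\frac32)$. Then
\[\Theta_d(x,y,z)=\Bigl(x,\ y+\kappa(y)\int_0^yq_d(x,s,z)\,ds,\ z\Bigr)\]
is a smooth diffeomorphism whose Jacobian on $U$ is $1+q_d$.

Let $B_d$ be the field whose flux form is the push-forward by $\Theta_d$ of that of $B$. It has the regularity stated in Proposition~\ref{prop:regular}. The map $\Theta_d$ conjugates its flow to the flow $\varphi^d_t$ of $B/(1+q_d)$ on $U$, which preserves $\mu_d=(1+q_d)\vol$. The flow $\varphi^d$ has the same lines and the same return map as $B$, but a line entering $S_j$ through $R$ is delayed by the time $2^{j/2}d_{j,R}\vartheta_R$.

\begin{theorem}[Mixing Theorem]\label{thm:mixing}
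Let the $d_{j,R}$ be independent and uniformly distributed in $[0,1]$. Then almost surely the flow $\varphi^d$ is mixing.
\end{theorem}
\begin{proof}
Let $F$ and $G$ be smooth functions with compact support in the interior of the hairpin. Put
\[K_d(t)=\int F\cdot(G\circ\varphi^d_t),\qquad\ol G_d=\frac1{\mu_d(U)}\int G.\]
Almost every line visits the hairpin, so the time translates of a suitable countable family of such functions span a dense subspace of $L^2(\mu_d)$. It is therefore enough to prove that $K_d(t)\to\ol G_d\int F$ almost surely as $t\to\infty$.

Given a large $t$, define $j$ by $j2^j\le t<(j+1)2^{j+1}$. Let $\EE_j$ denote integration over all the variables $d_{i,R}$ with $i\ge j$. Note that a line makes at most $Ct$ returns to $S_0$ in time $2t$. Also, on $\supp F$ the volume of a set of lines is at most a constant times its flux.

\emph{Step 1: $K_d(t)-\EE_jK_d(t)\to0$ almost surely.}
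A square $R\subset S_i$ has flux $2^{-i}4^{-k_i}$. The points of $\supp F$ whose lines pass through $R$ within $Ct$ returns have volume at most $Ct2^{-i}4^{-k_i}$. So changing $d_{i,R}$ changes $K_d(t)$ by at most $c_{i,R}=Ct2^{-i}4^{-k_i}$, and
\[\sum_{i\ge j}\sum_Rc_{i,R}^2\le Ct^2\sum_{i\ge j}4^{-i}4^{-k_i}\le Cj^{-4}.\]
The bounded differences inequality \cite{McDiarmid} says that a function of independent variables, with differences bounded by $c_{i,R}$, deviates from its mean by more than $r$ with probability at most $2\exp(-2r^2/\sum c_{i,R}^2)$. Hence $|K_d(t)-\EE_jK_d(t)|>1/j$ with probability at most $2e^{-cj^2}$.

Both terms are Lipschitz in $t$, uniformly in $d$. The interval of times belonging to $j$ has a $1/j$-net with at most $Cj^22^j$ points. The Borel--Cantelli lemma finishes Step 1.

\emph{Step 2: $\EE_jK_d(t)\to\ol G_d\int F$ almost surely.}
For $p\in\supp F$, let $R$ be the square through which the line of $p$ first enters $S_j$, and let $\Delta$ be the value of $2^{j/2}\vartheta_R$ at the point of entry. The distribution of that point in $S_j$ has density bounded independently of $j$. Fix an integer $L$. Outside a set of points $p$ which has volume $o(1)$ and does not depend on $d$, the following hold for every $d$:
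\begin{itemize}
\item $L\le\Delta<t/2$;
\item the line reaches $S_j$ before the time $t/2$;
\item the line does not pass through the leg above $R$ again before the time $2t$.
\end{itemize}
The first holds because $\rho>0$ in the interior of $Q$. For the second, the line reaches $S_j$ within $2^j+1$ returns to $S_0$. Even if all $d_{i,R}$ equal $1$, this takes time $O(2^j)=o(t)$ on average. The third follows from Lemma~\ref{lem:noreturn} with $n=O(j)$.

For such $p$, replacing $d_{j,R}$ by $s$ replaces $\varphi^d_t(p)$ by $\varphi^d_{t-(s-d_{j,R})\Delta}(p)$. Thus the average of $G(\varphi_t^d(p))$ over the single variable $d_{j,R}$ is the average of $G$ along the orbit of $p$, over a time interval of length $\Delta$ containing $t$. Put
\[\varepsilon_L(d)=\int\ \sup_{I\ni0,\ |I|\ge L}\Bigl|\frac1{|I|}\int_IG\circ\varphi^d_s\,ds-\ol G_d\Bigr|\,d\mu_d,\]
where $I$ runs over intervals. Since $\mu_d$ is invariant under $\varphi_t^d$, we get
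\[\Bigl|\EE_jK_d(t)-\EE_j\ol G_d\int F\Bigr|\le\|F\|_\infty\,\EE_j\varepsilon_L+o(1).\]
By martingale convergence, almost surely $\EE_j\ol G_d\to\ol G_d$ and $\EE_j\varepsilon_L\to\varepsilon_L(d)$ for all $L$. Finally $\varepsilon_L(d)\to0$ as $L\to\infty$ by Birkhoff's theorem, because $\varphi^d$ is ergodic.
\end{proof}

\section{Limits of frozen deformations}\label{sec:limits}

We turn to the energy. The ball $\Omega$ is assumed to be large; the general case follows by scaling. Write $X\lto Y$ if the field $Y$ is an $L^2$ limit of fields $h_*X$ with $h\in\Diff$. Each $h_*$ is a bounded operator on $L^2$, so this relation is transitive, and
\begin{equation}\label{eq:closure}
X\lto Y\quad\text{implies}\quad\Einf(X)\le\Einf(Y).
\end{equation}
The limit fields below are bounded but may be discontinuous.

\subsection{The Extension Lemma}
We use Moser's theorem \cite{Moser}: if two volume forms differ by $d\gamma$, where $\gamma$ has compact support, then they are related by an isotopy which fixes all points where $\gamma=0$.

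\begin{lemma}[Extension Lemma]\label{lem:extension}
Let $N\subset\Omega$ be open. Let $P_1,\ldots,P_n$ be disjoint boxes whose ends lie in $\partial N$ and which otherwise lie in $N$, and suppose $N\setminus\bigcup P_i$ is connected. If a diffeomorphism $k$ with compact support in $N$ has Jacobian $1$ on the boxes, then some $h\in\Diff$ supported in $N$ agrees with $k$ on the boxes.
\end{lemma}
\begin{proof}
The form $k^*\vol-\vol$ vanishes on the boxes and near their ends. Extend the coordinates slightly beyond $P_i$ and integrate along the $b$-lines from $b=\frac12$. This gives a primitive near $P_i$ which vanishes on $P_i$ and near its ends. Cut these primitives off and subtract their differentials. The remainder has integral zero and compact support in the connected set $N\setminus\bigcup P_i$, so it has a primitive with compact support there. Altogether $k^*\vol-\vol=d\gamma$ with $\gamma=0$ on the boxes. Now correct $k$ by Moser's theorem.
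\end{proof}

\subsection{The Cutting Lemma}
We say that a bounded field $X$ is \emph{tangent} to a smooth surface with defining function $s$ if $|ds(X)|\le C|s|$ almost everywhere near the surface. For smooth fields this is the usual notion. The property survives if $X$ is replaced by zero on a subset.

\begin{lemma}[Cutting Lemma]\label{lem:cutting}
Let $X$ be tangent to a two-sided surface $\Sigma\subset\Omega$. Every compactly supported isotopy of $\Sigma$ extends to a volume-preserving isotopy $h^\tau$, $0\le\tau\le1$, with compact support in an arbitrarily thin one-sided collar $\Sigma\times[0,s_0)$, such that
\[X\lto h^1_*X.\]
Here $h^1$ is extended by the identity outside the collar, so it is discontinuous along $\Sigma$.
\end{lemma}
\begin{proof}
Choose collar coordinates $(p,s)$ in which the volume is the product of $ds$ and an area form on $\Sigma$. Let $v_\tau$ generate the isotopy of $\Sigma$. For any function $g(s)$, the field
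\[u^g_\tau=g'(s)\,v_\tau-g(s)(\dv v_\tau)\,\partial_s\]
is divergence-free. Take $g$ with compact support in $[0,s_0)$ and $g(s)=s$ near $0$, and let $h^\tau$ be the flow of $u^g_\tau$.

Put $g_\delta(s)=g(s)\sigma(s/\delta)$. The time-one map $h_\delta$ of $u_\tau^{g_\delta}$ belongs to $\Diff$. The functions $g_\delta/s$, $g_\delta'$ and $sg_\delta''$ are bounded uniformly in $\delta$. This means that in the coordinates $(p,\log s)$ the fields $u^{g_\delta}_\tau$ are uniformly bounded in $C^1$. So in these coordinates the maps $h_\delta$ have uniformly bounded differentials, and they move points by a bounded distance.

By tangency, $X$ is bounded in the same coordinates. Hence the fields $(h_\delta)_*X$ are uniformly bounded, in these coordinates and therefore in the Euclidean ones. They agree with $h^1_*X$ outside the layer $0\le s\le C\delta$, so they converge to it in $L^2$.
\end{proof}

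\section{Unwinding the lower storeys}\label{sec:cables}

Fix $d$. We show that the part of $B_d$ below the height $z_j$ can be turned into a single tube. This tube is not a pipe, since it contains remnants of the forks. The following definition records what we need to know about it.

\begin{definition}\label{def:cable}
A \emph{cable} of flux $\phi$ is a box with a bounded field $X$ which vanishes just outside its sides, is that of a pipe of flux $\phi$ near its ends, and satisfies two conditions.
\begin{itemize}
\item[(a)] For every dyadic rational $c\in(0,1)$ there are smooth surfaces $V_c$ and $W_c$ in the box, to which $X$ is tangent. Near the ends they are $\{\sigma(a)=c\}$ and $\{\sigma(b)=c\}$. They are transverse to the slices, and in each slice any finitely many of them form a grid diffeomorphic to the one at the ends.
\item[(b)] There is a finite set $Z$ of dyadic rationals, containing $0$ and $1$, such that every line entering with $\xi_1,\xi_2\notin Z$ runs through the whole box. Near such a line $X$ is smooth and $dt(X)>0$. Outside these lines $X=0$ almost everywhere.
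\end{itemize}
\end{definition}

The lines in (b) cannot cross the surfaces in (a), so they leave with the flux coordinates with which they entered. A pipe is a cable, and two cables placed end to end form a cable.

\begin{lemma}[Unzipping Lemma]\label{lem:unzip}
Suppose that in a box $P$ the field $X$ consists of a reversed $b$-fork, a cable and a $b$-fork, in this order. Then $X\lto Y$, where $Y$ is obtained by replacing the contents of $P$ by two disjoint cables, joining branch $e$ to branch $e$. In an arbitrarily small neighborhood of $P$, these cables are isotopic to the sub-boxes $\{b\le\frac13\}$ and $\{b\ge\frac23\}$. The same holds with $a$ in place of $b$.
\end{lemma}
\begin{proof}
Continue the surface $W_{1/2}$ of the cable through the forks by the plane $b=\frac12$, and extend it slightly beyond the sides of $P$. We get a disk $\Sigma$ to which $X$ is tangent and which divides $P$ into two halves. Near the ends of $P$ the field vanishes for $\frac13\le b\le\frac23$. Trim the halves there, so that they end in the branches of the forks.

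Both halves satisfy (a) and (b). For the lower half the surfaces are $V_c$ and $W_{c/2}$, continued through the forks by $\{\sigma(a)=c\}$ and $\{\psi=c/2\}$. The upper half is similar.

The two halves meet $\Sigma$ in a compact subset of its interior. Choose an isotopy of $\Sigma$ which displaces this subset from itself, and apply Lemma~\ref{lem:cutting} on the upper side. The lower half does not move. The upper half is carried by a smooth volume-preserving embedding to a box disjoint from the lower one. So both are now cables.

To identify their isotopy class, shrink the lower half away from $\Sigma$, run $h^\tau$ backwards, and then shrink each half towards the side $b=0$ or $b=1$ which it contains.
\end{proof}

\begin{lemma}[Cancellation Lemma]\label{lem:cancel}
Suppose that in a box $P$ the field $X$ consists of an $m$-chain, a cable and a $(-m)$-chain. Then $X\lto Y$, where $Y$ is obtained by replacing the contents of $P$ by a cable isotopic to $P$ in an arbitrarily small neighborhood of $P$.
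\end{lemma}
\begin{proof}
Working from the middle outwards, we may assume that $|m|=1$. By the symmetry between $a$ and $b$, we may assume that $m=1$. The cable is then preceded by a reversed $b$-fork and followed by a $b$-fork, and we apply Lemma~\ref{lem:unzip}.

The field now consists of an $a$-fork, two disjoint cables and a reversed $a$-fork. Up to isotopy, the two cables follow the motion of the two rectangles in the baker block, run parallel, and then follow the same motion backwards. Hence they are isotopic to the straight sub-boxes $\{a\le\frac13\}$ and $\{a\ge\frac23\}$. After moving the embedding of $P$ by an ambient isotopy, without changing the field, we may assume that they are these sub-boxes.

We claim that $P$ is now a cable. Condition (b) is inherited from the two smaller cables. For $c<\frac12$ let $V_c$ be the surface $V_{2c}$ of the first of them, and for $c>\frac12$ the surface $V_{2c-1}$ of the second, continued through the forks by level sets of $\psi$. Let $V_{1/2}$ be the plane $a=\frac12$. To get $W_c$, take the plane $\sigma(b)=c$ in the forks, and join the two surfaces $W_c$ by a strip across the gap $\frac13\le a\le\frac23$. We do this for one dyadic $c$ at a time, placing each strip between those already chosen. The field vanishes in the gap, so it is tangent to the strips.
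\end{proof}

Put $\Col=D\times(-100,0)$. Consider a box in $\Col\cap\{z\le z_*\}$ which begins with an entrance leg and ends with an exit leg at the height $z_*$. We call it \emph{unknotted} if it is isotopic in this set to a vertically translated and rescaled hairpin. This includes the condition that it is not twisted.

\begin{theorem}[Unwinding Theorem]\label{thm:unwind}
For every $j\ge0$ there is a field $X$ with $B_d\lto X$ such that:
\begin{itemize}
\item the part of $X$ below the height $z_j$ is an unknotted cable of flux $2^{-j}$;
\item $X=B_d$ above the height $z_j-4\ell_j$, where $\ell_j\ge c(j+1)^{-2}$, and between this height and $z_j$ the field consists of two legs.
\end{itemize}
\end{theorem}
\begin{proof}
For $j=0$ take $X=B_d$. Suppose $X$ has been found for $j$. Its cable, extended along the lower legs of the $j$-th storey, lies between a reversed $b$-fork and a $b$-fork. Apply Lemma~\ref{lem:unzip}. The field below $z_{j+1}$ now lies in a single box, which is unknotted by ($*$). This box contains, in order, a cable, an $m_j$-chain, a cable, a $(-m_j)$-chain and a pipe. Lemma~\ref{lem:cancel} turns it into an unknotted cable. None of these changes reaches the upper half of the upper legs of the storey.
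\end{proof}

\section{Energy of an unknotted cable}\label{sec:energy}

Fix $j\ge1$. Let $X$ be the field of Theorem~\ref{thm:unwind}, let $P$ be its cable, and put $\phi=2^{-j}$ and $\ell=\ell_j$. We want to replace $P$ by a short wide pipe. The obstacle is formed by the lines with a flux coordinate in $Z$, near which the field degenerates. We first move a neighborhood of these lines aside.

\subsection{The Sorting Lemma}
Choose volume-preserving embeddings $f_1,f_2\colon P\to\Omega\setminus\ol\Col$ with disjoint images and with the following properties.
\begin{itemize}
\item On the legs above the height $z_j-3\ell$ they are the translations $a\mapsto a+2$ and $b\mapsto b+2$, respectively. They map the rest of $P$ below that height.
\item The triple $(P,f_1P,f_2P)$ is isotopic to $P$ together with its push-offs in the directions $a$ and $b$.
\end{itemize}
Since $P$ is unknotted in $\Col$, the second property holds if $f_1P$ is a large planar hairpin passing around $\ol\Col$, and $f_2P$ is a hairpin in $\{2\le y\le3\}$. To make these embeddings volume-preserving, extend the volume form transported from $P$ to a form with the correct total mass and apply Moser's theorem outside $\ol\Col$. There is room for this in a ball $\Omega$ independent of $j$, because $\vol P\le\vol\Col$.

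Define $\wt f_i$ by changing $f_i$ on the legs. The length of the translation is now a smooth function of $z$, which grows from $0$ to $2$ as $z$ decreases from $z_j-(i-1)\ell$ to $z_j-i\ell$ and is constant near these two heights. The maps $\wt f_i$ still preserve volume.

Let $\eta>0$ be a small dyadic rational. Divide $P$ into \emph{rows} by the surfaces $W_c$, and into \emph{columns} by the surfaces $V_c$, where $c\in(Z\pm\eta)\cap(0,1)$. Call a row or a column \emph{thin} if its interval of flux coordinates meets $Z$, and \emph{thick} otherwise. Thin and thick ones alternate. A \emph{cell} is the intersection of a thick row and a thick column. On $P$ write
\[X=X_0+X_1+X_2,\]
where $X_0$ is the part of $X$ in the cells, $X_1$ is the part in the thin rows, and $X_2$ is the rest. By Definition~\ref{def:cable}(b), $X_1$ and $X_2$ tend to zero in $L^2$ as $\eta\to0$. The maps $\wt f_i$ do not depend on $\eta$, so
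\begin{equation}\label{eq:debris}
E\bigl((\wt f_1)_*X_1\bigr)+E\bigl((\wt f_2)_*X_2\bigr)\to0\qquad\text{as }\eta\to0.
\end{equation}

\begin{lemma}[Sorting Lemma]\label{lem:sorting}
We have $X\lto Y$, where $Y=X$ above the height $z_j$, and $Y=X_0+(\wt f_1)_*X_1+(\wt f_2)_*X_2$ below it.
\end{lemma}
\begin{proof}
We first move the thin rows. Let $g(z)$ be a smooth function which equals the length of the translation $\wt f_1$ for $z\ge z_j-\ell$, equals $2$ near $z_j-\ell$, and returns to $0$ before the height $z_j-2\ell$. By Lemma~\ref{lem:extension}, for any smooth $\theta$ with values in $[0,1]$, the shear
\[(a,b,z)\mapsto(a+g(z)\theta(b),b,z)\]
of the two legs extends to an element of $\Diff$ which leaves the rest of the field unchanged. The field in the legs is vertical, so its image is bounded independently of $\theta$. Let $\theta$ tend to the indicator function of the thin rows. In the limit the thin rows leave each leg sideways and come back, while the thick rows stay where they are. Near the height $z_j-\ell$ the rows are pairwise disjoint.

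Below this height, two adjacent rows touch along one of the surfaces $W_c$. Extend this surface sideways, as a plane in the legs and slightly beyond the sides of $P$ elsewhere. The field is tangent to the extended surface. The two rows meet it in two long strips, and at both ends the strip of the thin row lies on the same side of the other one. So an isotopy of the surface, fixed near the ends, pushes the first strip off the second. Apply Lemma~\ref{lem:cutting} on the side of the thin row.

After this has been done for all the surfaces, the rows below the height $z_j-\ell$ are disjoint boxes, and each has been moved by a smooth volume-preserving embedding. Each row has stayed in its own layer between the extended surfaces. Hence the family of rows is isotopic to the family formed by the thick rows of $P$ and the thin rows of a push-off of $P$ in the direction $a$. We may take $f_1P$ for this push-off. By Lemma~\ref{lem:extension}, an element of $\Diff$ returns the thick rows to their original position and puts the thin rows in the position given by $f_1$. The field below $z_j$ is now $X_0+X_2+(\wt f_1)_*X_1$.

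The field $X_0+X_2$ in $P$ is tangent to the surfaces $V_c$. Repeat the argument for it, with columns in place of rows, at heights lower by $\ell$, and in the complement of $f_1P$.
\end{proof}

\subsection{The Shortcut Lemma}
Put $z_*=z_j-2\ell$. In $\Col\cap\{z<z_*\}$ the field $Y$ equals $X_0$. There the cells are disjoint boxes, in which the field is smooth and non-zero and all lines run from one end to the other.

\begin{lemma}[Shortcut Lemma]\label{lem:shortcut}
There is $h\in\Diff$, supported in $\Col\cap\{z<z_*\}$, such that the energy of $h_*Y$ in this set is at most $C\phi^2/\ell$. The constant $C$ does not depend on $j$ or $\eta$.
\end{lemma}
\begin{proof}
For a line of a cell entering at $(a,b)$, let $M(a,b)$ be the volume swept out below $z_*$ per unit of entrance area. This is $\phi\rho(a,b)$ times the transit time, so it is smooth. The legs give $M\ge4\ell$. All our moves preserve the volume of the set where the field is non-zero, so the integral of $M$ over all cells is at most $\vol(D\times[-1,0])=22$.

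We construct a pipe with the same function $M$. Rescale the hairpin vertically by $\varepsilon=c\ell$ and put its ends at the height $z_*$. If $c$ is a small absolute constant, its volume per unit of entrance area, $M_0$, is at most $\ell$. Extend $M-M_0$ from the cells to a smooth positive function $N$ on $Q$ with $A=\int_QN\le23$. Put
\[k(b)=\frac1{4A}\int_0^1N(a,b)\,da,\qquad\text{so that}\qquad\int_0^1k=\frac14.\]
Fix smooth functions $\lambda_1,\lambda_2$ with values in $[0,1]$. Let $\lambda_1$ be the square of a smooth function, supported in $(3,7)$ and equal to $1$ on $[4,6]$. Let $\lambda_2$ be supported in $(4,6)$ and have integral $1$. Replace the part $3\le x\le7$ of the rescaled hairpin by
\begin{equation}\label{eq:bulge}
y=b+\lambda_1(x)\int_0^bk,\qquad
z=z_*-2\varepsilon-\frac{\varepsilon a+\lambda_2(x)\int_0^aN(s,b)\,ds}{1+\lambda_1(x)k(b)}.
\end{equation}
For fixed $x$ this map is triangular and injective, and its Jacobian is $\varepsilon+\lambda_2(x)N(a,b)$. Hence the new pipe $\Gamma$ has volume $M_0+N$ per unit of entrance area. Since $\int_0^aN\,ds\le4Ak(b)$, we have $y\le\frac54$ and $z\ge z_*-3\varepsilon-4A$. So $\Gamma$ lies in $\Col$, and it is unknotted.

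Give $\Gamma$ the flux $\phi$. If $J$ is its Jacobian, its energy is
\[\phi^2\int\rho^2\,\frac{|\partial_t\Gamma|^2}{J}\,da\,db\,dt.\]
Everywhere $J\ge c\varepsilon$. Outside the part \eqref{eq:bulge}, $\partial_t\Gamma$ is bounded. In \eqref{eq:bulge}, $\partial_xy$ is bounded, and so is $\partial_xz$ for $4\le x\le6$. For the other $x$ we use $|\lambda_1'|\le C\sqrt{\lambda_1}$ to get
\[|\partial_xz|\le\frac{C\sqrt{\lambda_1}\,k}{(1+\lambda_1k)^2}\le C\sqrt k.\]
As $\int k=\frac14$, the energy of $\Gamma$ is at most $C\phi^2/\ell$.

Map each line of a cell onto the line of $\Gamma$ with the same point of entry, so that the volumes swept out agree. This defines a smooth volume-preserving embedding of each cell, which takes $Y$ to the field of $\Gamma$. It is the identity near both ends, because the total volumes agree and the lines of a cable keep their flux coordinates. Both $P$ and $\Gamma$ are unknotted, so the family of these embeddings is isotopic to the inclusion of the cells. Lemma~\ref{lem:extension} provides $h$.
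\end{proof}

\section{Relaxation of the field}\label{sec:proof}

\begin{theorem}\label{thm:relax}
In Cases 1 and 2, and for every $d$, we have $\Einf(B_d)=0$.
\end{theorem}
\begin{proof}
Fix $j\ge1$ and $\eta$. By Theorem~\ref{thm:unwind} and Lemmas~\ref{lem:sorting} and~\ref{lem:shortcut}, we have $B_d\lto h_*Y$. Above the height $z_j$ the field $h_*Y$ equals $B_d$. Below it, the field consists of the two fields in \eqref{eq:debris}, the part of $X_0$ in the legs above $z_*$, which has energy at most $C\phi^2$, and the part estimated in Lemma~\ref{lem:shortcut}. Use \eqref{eq:closure} and let $\eta\to0$. We obtain
\[\Einf(B_d)\le\int_{z>z_j}|B_d|^2+Cj^24^{-j}.\]
The field $B_d$ is bounded, has compact support and vanishes for $z\ge0$. So the right side tends to zero as $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Case $i=1,2$, use Theorem~\ref{thm:mixing} to choose $d$ for which the flow is mixing, and let $B_i$ be the field $B_d$. Its regularity follows from Proposition~\ref{prop:regular}, and $\Einf(B_i)=0$ by Theorem~\ref{thm:relax}. The return map of $B_2$ to $S_0$ is described in Proposition~\ref{prop:return}, and its entropy is $\log2$. By Abramov's formula \cite{Abramov}, the entropy of a special flow is the entropy of the base divided by the mean return time. So the flow of $B_2$ has entropy $\log2/\vol\{B_2\neq0\}>0$. Finally, a similarity of $\R^3$ takes our large ball to any given one.
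\end{proof}

\begin{thebibliography}{99}

\bibitem{Abramov} L.~M.~Abramov, \emph{On the entropy of a flow}, Dokl. Akad. Nauk SSSR \textbf{128} (1959), 873--875.

\bibitem{AnosovKatok} D.~V.~Anosov and A.~B.~Katok, \emph{New examples in smooth ergodic theory. Ergodic diffeomorphisms}, Trudy Moskov. Mat. Ob\v s\v c. \textbf{23} (1970), 3--36.

\bibitem{Arnold} V.~I.~Arnold, \emph{The asymptotic Hopf invariant and its applications}, Selecta Math. Soviet. \textbf{5} (1986), 327--345; Russian original 1974.

\bibitem{AK} V.~I.~Arnold and B.~A.~Khesin, \emph{Topological methods in hydrodynamics}, Applied Mathematical Sciences 125, Springer, 1998.

\bibitem{BF} R.~Bowen and J.~Franks, \emph{The periodic points of maps of the disk and the interval}, Topology \textbf{15} (1976), 337--342.

\bibitem{EP} A.~Enciso and D.~Peralta-Salas, \emph{Obstructions to topological relaxation for generic magnetic fields}, arXiv:2308.15383.

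\bibitem{Freedman88} M.~H.~Freedman, \emph{A note on topology and magnetic energy in incompressible perfectly conducting fluids}, J. Fluid Mech. \textbf{194} (1988), 549--551.

\bibitem{Freedman99} M.~H.~Freedman, \emph{Zeldovich's neutron star and the prediction of magnetic froth}, in: The Arnoldfest, Fields Inst. Commun. 24, Amer. Math. Soc., 1999, 165--172.

\bibitem{FH} M.~H.~Freedman and Z.-X.~He, \emph{Divergence-free fields: energy and asymptotic crossing number}, Ann. of Math. \textbf{134} (1991), 189--229.

\bibitem{KMS} B.~Khesin, G.~Misio\l ek and A.~Shnirelman, \emph{Geometric hydrodynamics in open problems}, Arch. Ration. Mech. Anal. \textbf{247} (2023); arXiv:2205.01143.

\bibitem{McDiarmid} C.~McDiarmid, \emph{On the method of bounded differences}, in: Surveys in Combinatorics, London Math. Soc. Lecture Note Ser. 141, Cambridge Univ. Press, 1989, 148--188.

\bibitem{Mohammadi} K.~Mohammadi, \emph{On nontrivially knotted closed trajectories and positive lower bound for the energy}, arXiv:1811.07947.

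\bibitem{Moser} J.~Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Ornstein} D.~S.~Ornstein, \emph{On the root problem in ergodic theory}, in: Proc. Sixth Berkeley Symp. Math. Statist. Probab., vol.~II, Univ. California Press, 1972, 347--356.

\bibitem{Rees} M.~Rees, \emph{A minimal positive entropy homeomorphism of the $2$-torus}, J. London Math. Soc. \textbf{23} (1981), 537--550.

\bibitem{Smale} S.~Smale, \emph{Diffeomorphisms of the $2$-sphere}, Proc. Amer. Math. Soc. \textbf{10} (1959), 621--626.

\bibitem{VZ} S.~I.~Vainshtein and Ya.~B.~Zeldovich, \emph{Origin of magnetic fields in astrophysics}, Soviet Phys. Uspekhi \textbf{15} (1972), 159--172.

\end{thebibliography}

\end{document}
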